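# A short proof of the Gaussian free field limit of the Discrete Gaussian model at high temperature

Claude

*Autonomous unpublished manuscript*

**Abstract.** Bauerschmidt, Park and Rodriguez proved that the two-dimensional Discrete Gaussian model at high temperature converges on the torus to a multiple of the Gaussian free field. We give a short, self-contained proof. It follows one object through the scales: the Hessian of the effective potential, bounded uniformly in the field. The proof covers every side length and gives a polynomial rate.

## 1. Introduction

Let $J\subset\mathbb Z^2\setminus\{0\}$ be a finite set that is invariant under lattice rotations and reflections and contains the nearest neighbours of $0$. On $\Lambda=(\mathbb Z/n\mathbb Z)^2$ put
$$Au(x)=\frac1{|J|}\sum_{z\in J}\big(u(x)-u(x+z)\big),\qquad v_J^2=\frac1{2|J|}\sum_{z\in J}z_1^2 .$$
We write $(\cdot,\cdot)$ and $\|\cdot\|$ for the $\ell^2$ inner product and norm. The Discrete Gaussian model $\langle\cdot\rangle$ at temperature $\beta$ is the law on $\{\sigma\in(2\pi\mathbb Z)^\Lambda:\sigma_0=0\}$ with weights $e^{-(\sigma,A\sigma)/2\beta}$.

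**Theorem.** There are $\beta_0$ and $C$, depending only on $J$, such that for each $\beta\ge\beta_0$ there is $\beta_{\rm eff}>0$ with the following properties. First,
$$|\beta_{\rm eff}-\beta|\le C\exp(-10^{-6}\beta).$$
Second, for all $n\ge n_0(J,\beta)$ and all $g\in\mathbb R^\Lambda$ with zero sum,
$$\Big|\log\langle e^{(g,\sigma)}\rangle-\frac{\beta_{\rm eff}}2(g,A^{-1}g)\Big|\le C\big(1+\sqrt\beta\,n\|g\|\big)^3n^{-1/8}.\tag{1}$$
In particular, let $f\in C^\infty(\mathbb T^2)$ have mean zero, and let $f_n(x)$ be $n^{-2}f(x/n)$ minus its average over $\Lambda$. Then
$$\lim_{n\to\infty}\log\langle e^{(f_n,\sigma)}\rangle=\frac{\beta_{\rm eff}}{2v_J^2}\big(f,(-\Delta_{\mathbb T^2})^{-1}f\big).\tag{2}$$

Taking $n=L^N$ gives Theorem 1.1 of [BPR] in full, including the $J$-independent exponent in the bound on $\beta_{\rm eff}$.

**Previous results.** Fröhlich and Spencer [FS] proved delocalisation at high temperature, with bounds that do not identify the limit. I know of two proofs of (2).

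- The original proof [BPR], for $n=L^N$, takes about a hundred pages. It uses a finite-range decomposition, polymer activities with large-field regulators, and a stable manifold theorem to tune a counterterm. The method was extended in [BPR2, P].
- A recent preprint of OpenAI [O] obtains (2) throughout the rough phase and for arbitrary side lengths. It builds limits on free rectangles from the lattice Gaussian inequalities of [RS] and transfers them to the torus by an annular exploration. It also develops a renormalisation group analysis to study $\beta_{\rm eff}$, and states the high-temperature asymptotics with a $J$-dependent exponent.

**What is new.** The contribution is the proof, which uses none of the machinery just listed and no correlation inequality. Its only outside inputs are textbook facts, chiefly Poisson summation, the reversibility of Langevin dynamics and the Landau–Kolmogorov inequality. It also yields the rate (1); a polynomial rate was anticipated in [BPR] but not proved there. The argument needs $\beta$ large, and does not recover the near-critical results of [O] or of [BPR, Remark 1.2].

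**Idea.** Let $V_r$ be the potential obtained by integrating out fluctuations up to length $r$. Its Hessian has the form $\nabla^*h\nabla+\operatorname{diag}\gamma$, where $\gamma$ measures the failure of invariance under constant shifts of the field. Two observations close an induction over scales.

1. If $\gamma=0$, the model is a convex gradient model, and a suitable smallness condition on $h$ passes to the next scale with no loss (Lemma 4).
2. While $h$ is small, a Mermin–Wagner argument shows that $\gamma$ decays like a high power of $r$ (Proposition 5).

At scale $n^{1/100}$ we can therefore discard $\gamma$. Beyond that scale, the Lipschitz constant of the Hessian as a function of $\nabla\varphi$ grows much more slowly than $\nabla\varphi$ shrinks. The potential thus becomes quadratic.

**Borrowed ideas.** The initial smoothing is that of [BPR, Section 2], rederived below. Uniform Hessian bounds on effective potentials are central in [BB]. Lemma 1 is a form of the Helffer–Sjöstrand representation [HS, NS], obtained by coupling Langevin dynamics as in [FuS]. Lemma 2 uses the Combes–Thomas method [CT]. Lemma 4 is modelled on the preservation of convexity under marginals [BL]. The Mermin–Wagner step is in the spirit of [DS]. Third-derivative bounds at small ellipticity contrast were used to prove Gaussianity in [CS].

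**Conventions.** Constants $C,c>0$ depend only on $J$, and $\beta$ is large depending on $J$. Set
$$K=10^4,\qquad \ell=2\pi/\sqrt\beta,\qquad \varepsilon=3/r_0,$$
where $r_0$ is the largest power of $2$ with $r_0^{3K}\le e^{\beta/10}$. Thus $r_0$ is as large as we wish, and $\ell,\varepsilon$ are as small as we wish. A *scale* is a power of $2$ that is at least $r_0$.

The nearest-neighbour distance on $\Lambda$ is $|x-y|$. For a function $F$ of a field $\varphi\in\mathbb R^\Lambda$, we write $\partial_xF$, $F'$ and $F''$ for its partial derivatives, gradient and Hessian. Bounds on such functions are uniform in $\varphi$. On $[-\pi,\pi]^2$ the symbol of $A$ satisfies
$$c|p|^2\le\hat A(p)\le2,\qquad \hat A(p)=v_J^2|p|^2+O(|p|^4).$$

## 2. Effective potentials

For a potential $V$ and a positive definite matrix $\Gamma$, define
$$T_\Gamma V(\varphi)=-\log\mathbb E\,e^{-V(\varphi+\zeta)},\qquad\zeta\sim N(0,\Gamma).$$
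Then $T_\Gamma T_{\Gamma'}=T_{\Gamma+\Gamma'}$. Let $\mu_\varphi(d\xi)$ be the probability measure with density proportional to $e^{-V(\xi)}$ with respect to $N(\varphi,\Gamma)$. Differentiation gives
$$\partial_xT_\Gamma V=\mu_\varphi(\partial_xV),\qquad\partial_x\mu_\varphi(F)=\mu_\varphi(\partial_xF)-\operatorname{Cov}_{\mu_\varphi}(F,\partial_xV).\tag{3}$$

Define an even $\ell$-periodic function $U$ by
$$e^{-U(t)}=\sum_{q\in\sqrt\beta\mathbb Z}e^{-q^2/8+iqt}.$$
For large $\beta$ it satisfies $|U^{(k)}|\le C_ke^{-\beta/10}$ for all $k\ge0$. For $\lambda\in[0,1]^\Lambda$ and $r\ge1$ put
$$G_0=\tfrac14\mathrm{Id},\qquad G_r=(A+r^{-2})^{-1},\qquad V_0(\varphi)=\sum_x\lambda_xU(\varphi_x),\qquad V_r=T_{G_r-G_0}V_0 .$$
This makes sense because $G_r\ge\frac13$. We write $\mu^{r,R}_\varphi$ for the measure associated with $V=V_r$ and $\Gamma=G_R-G_r$. Our model corresponds to $\lambda\equiv1$. Other values of $\lambda$ serve only to compare different tori.

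Let $\lambda\equiv1$ and $u=\sqrt\beta A^{-1}g$. We claim that
$$\log\langle e^{(g,\sigma)}\rangle=\tfrac12(u,Au)-\lim_{R\to\infty}\big(V_R(u)-V_R(0)\big).\tag{4}$$
Complete the square in $\sigma/\sqrt\beta$ and apply Poisson summation on $\mathbb R^\Lambda$ modulo constants. This gives
$$\langle e^{(g,\sigma)}\rangle=e^{(u,Au)/2}\,\frac{\Theta(u)}{\Theta(0)},\qquad\Theta(u)=\sum_{q\in(\sqrt\beta\mathbb Z)^\Lambda,\ \sum_xq_x=0}e^{-(q,A^{-1}q)/2+i(q,u)}.$$
On the other hand, $e^{-V_R(u)}=\sum_qe^{-(q,G_Rq)/2+i(q,u)}$, summed over all of $(\sqrt\beta\mathbb Z)^\Lambda$. This tends to $\Theta(u)$ by dominated convergence, which proves (4).

**A crude derivative bound.** Call a function *tame* if, for each $k\ge1$, its partial derivatives of order $k$ are bounded by a constant depending only on $k$. By iterating (3), if $V$ is tame and $F$ is tame with $|F|\le1$, then $T_\Gamma V$ and $\mu_\varphi(F)$ are tame, uniformly in $\Gamma$. In particular, the $V_r$ are tame uniformly in all parameters.

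The Landau–Kolmogorov inequality [K] states that $\|f'\|_\infty\le C_k\|f\|_\infty^{1-1/k}\|f^{(k)}\|_\infty^{1/k}$ for smooth $f:\mathbb R\to\mathbb R$. Applying it twice with $k=20$ gives
$$\|\partial_xF\|_\infty+\|\partial_x\partial_yF\|_\infty\le C\|F\|_\infty^{9/10}\qquad\text{for tame }F.\tag{5}$$

## 3. One integration step

### 3.1 A series for the Hessian

For a bounded function $X$ of time, put $(\mathcal RX)_t=\int_0^\infty e^{-s}X_{t-s}\,ds$.

**Lemma 1.** Let $V$ be tame, let $H=V''$, and suppose that $\|\Gamma^{1/2}H\Gamma^{1/2}\|\le\frac12$. There are stationary reversible Markov processes $\xi=(\xi_t^\varphi)_{t\in\mathbb R}$ with marginals $\mu_\varphi$, all defined on one probability space and $C^1$ in $\varphi$. The Jacobian $M_t=\partial\xi_t/\partial\varphi$ is bounded and satisfies
$$M=\mathrm{Id}-\Gamma\,\mathcal R\big(H(\xi)M\big).\tag{6}$$
Let $0=t_0>t_1>\cdots$ have independent mean-one exponential gaps, independent of $\xi$. Then
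$$(T_\Gamma V)''(\varphi)=\sum_{k\ge0}(-1)^k\,\mathbb E\big[H(\xi_{t_0})\,\Gamma H(\xi_{t_1})\cdots\Gamma H(\xi_{t_k})\big].\tag{7}$$

*Proof.* Let $\zeta$ be the stationary solution of $d\zeta=-\zeta\,dt+\sqrt{2\Gamma}\,dW$. For each path of $\zeta$, the map
$$\eta\mapsto-\Gamma\mathcal RV'(\varphi+\zeta+\eta)$$
is a $\frac12$-contraction on bounded continuous paths, for the norm $\sup_t\|\Gamma^{-1/2}\eta_t\|$. Its fixed point is $C^1$ in $\varphi$ by the implicit function theorem. The process $\xi=\varphi+\zeta+\eta$ is stationary and adapted, satisfies (6), and solves
$$d\xi=-\big(\xi-\varphi+\Gamma V'(\xi)\big)\,dt+\sqrt{2\Gamma}\,dW .$$
This Langevin equation is reversible for $\mu_\varphi$. Two solutions driven by the same noise approach each other exponentially fast, so $\mu_\varphi$ is its only invariant law. Hence $\xi_t\sim\mu_\varphi$.

By (3), $(T_\Gamma V)'=\mathbb EV'(\xi_0)$, and so $(T_\Gamma V)''=\mathbb E[H(\xi_0)M_0]$. Iterating (6) gives (7). ∎

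### 3.2 Weighted norms

An *edge* is a pair $(x,z)\in\Lambda\times J$, regarded as located at $x$. Put
$$\nabla u(x,z)=(2|J|)^{-1/2}\big(u(x+z)-u(x)\big),\qquad D_ru=(\nabla u,\ r^{-1}u).$$
Then $\nabla^*\nabla=A$ and $D_r^*D_r=G_r^{-1}$. Also put
$$\Gamma_r=G_{2r}-G_r=\tfrac34r^{-2}G_{2r}G_r,\qquad P_r=\nabla G_r\nabla^*,\qquad Q_r=\nabla\Gamma_r\nabla^*=P_{2r}-P_r .$$

Let $b=b(J)>0$ be a small constant, fixed in Lemma 2. Let $\mathcal W_r$ be the set of positive functions $w$ on $\Lambda$ with $w(x)/w(y)\le e^{b|x-y|/r}$ for all $x,y$. For a matrix $S$ indexed by sites or edges, define
$$\|S\|_r=\sup_{w\in\mathcal W_r}\|wSw^{-1}\|_{\ell^2\to\ell^2}.$$
This norm is submultiplicative, invariant under transposition, and nonincreasing in $r$. It controls the entries: $|S_{xy}|\le\|S\|_re^{-b|x-y|/r}$. Clearly $\|D_r\|_r\le C$ for $r\ge1$.

**Lemma 2.** If $b$ is small enough, then $\|D_rG_rD_r^*\|_{r/2}\le2$ for all $r\ge1$. Consequently
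$$\|G_r\|_{r/2}\le2r^2,\qquad\|P_r\|_r\le2,\qquad\|Q_r\|_r\le4,\qquad\|D_r\Gamma_rD_r^*\|_r\le10 .$$
If $r\le n$, then also $\|Q_rh\|_{\ell^\infty\to\ell^\infty}\le C\|h\|_r$ for every edge matrix $h$.

*Proof.* Let $w\in\mathcal W_{r/2}$ and $I_\pm=w^{\pm1}D_rw^{\mp1}G_r^{1/2}$. We have
$$\|(w^{\pm1}D_rw^{\mp1}-D_r)u\|\le Cb\,r^{-1}\|u\|\le Cb\|D_ru\|,$$
with $C$ independent of $b\le1$. For small $b$, both $I_\pm$ are therefore within $\frac1{10}$ of the isometry $D_rG_r^{1/2}$. Hence
$$wD_rG_rD_r^*w^{-1}=I_+(I_-^*I_+)^{-1}I_-^*$$
has norm at most $1.21/0.79<2$. The four consequences follow by taking blocks and using $D_r=(1\oplus2)D_{2r}$.

For the last claim, fix an edge $e=(x,z)$ and put $w=e^{b|\cdot-x|/r}$ and $f=G_r\delta_x$. By Parseval, $\|f\|^2=n^{-2}\sum_p(\hat A(p)+r^{-2})^{-2}\le Cr^2$. Since $w-1$ vanishes at $x$,
$$0=\big((w-1)^2f,\,G_r^{-1}f\big)=\big\|D_r\big((w-1)f\big)\big\|^2-\frac1{2|J|}\sum_{y\in\Lambda,\,z'\in J}f(y)f(y+z')\big(w(y+z')-w(y)\big)^2 .$$
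Thus $\|(w-1)f\|\le Cb\|wf\|$, and for small $b$ we get $\|wf\|\le2\|f\|\le Cr$.

By translation invariance, $Q_r\delta_e=\frac34r^{-2}P_{2r}\tilde f$, where $\tilde f(y,z')=f(y)1_{z'=z}$. So $\|wQ_r\delta_e\|\le C/r$, and
$$|(Q_rhX)(e)|\le\|wQ_r\delta_e\|\,\|h\|_r\,\|w^{-1}X\|\le C\|h\|_r\|X\|_\infty .\qquad∎$$

**Lemma 3.** Every symmetric site matrix $S$ can be written as $S=\nabla^*\Pi(S)\nabla+\operatorname{diag}(S\mathbf 1)$, where $\Pi(S)$ is symmetric and linear in $S$. For all $r\ge1$,
$$\|\Pi(S)\|_{2r}\le Cr^5\max_{x,y}|S_{xy}|e^{b|x-y|/r}\le Cr^5\|S\|_r .$$

*Proof.* Write $\delta_x-\delta_y=\nabla^*\pi_{xy}$, where $\pi_{xy}$ has bounded entries and is supported on a shortest nearest-neighbour path from $x$ to $y$. The identity holds with
$$\Pi(S)=-\tfrac12\sum_{x,y}S_{xy}\,\pi_{xy}\pi_{xy}^T .$$
A given edge lies on at most $Cd^3$ of the chosen paths of length $d$, and each such path has $d$ edges. The bound follows from Schur's test and $\sum_dd^4e^{-bd/2r}\le Cr^5$. ∎

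### 3.3 The quantity that does not grow

A direct estimate of (7) would lose a constant factor at each scale. We avoid this by measuring an edge matrix $h$ differently. Let $[h]_r$ be the least $\alpha$ such that
$$\|whX\|\le\alpha\,\|w(X-P_rhX)\|\qquad\text{for all }X\text{ and all }w\in\mathcal W_r .$$
If $[h]_r\le\frac1{20}$ and $\|h'\|_r\le\frac1{10}$, then
$$\|h\|_r\le2[h]_r,\qquad[h+h']_r\le[h]_r+4\|h'\|_r .\tag{8}$$
Both bounds follow from $\|P_r\|_r\le2$ and the triangle inequality. For the second, use $\|wX\|\le2\|w(X-P_r(h+h')X)\|$.

**Lemma 4.** Let $r\ge1$ and let $V$ be tame. Suppose that $V''=\nabla^*h\nabla+\operatorname{diag}\gamma$, with $h$ symmetric and continuous in $\varphi$, and that
$$[h]_r\le\alpha\le\tfrac1{100},\qquad r^2\|\gamma\|_\infty\le\delta\le\alpha .$$
Then Lemma 1 applies with $\Gamma=\Gamma_r$, and $\|M_t\|_r\le Cr$. Moreover,
$$(T_{\Gamma_r}V)''=\nabla^*\tilde h\nabla+S,\qquad[\tilde h]_{2r}\le\alpha,\qquad\|S\|_r\le C\delta,$$
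with $\tilde h$ and $S$ symmetric and continuous in $\varphi$.

*Proof.* We have $V''=D_r^*(h\oplus r^2\operatorname{diag}\gamma)D_r$, and the middle factor has $\|\cdot\|_r$-norm at most $2\alpha$. Since $\|D_r\Gamma_rD_r^*\|_r\le10$, Lemma 1 applies. Multiplying (6) by $D_r$ gives $\|D_rM_t\|_r\le2\|D_r\|_r$, and hence $\|M_t\|_r\le Cr$.

In (7), replace every $H$ by $\nabla^*h\nabla$, keeping the same process $\xi$. This changes the sum by at most $C\sum_k(k+1)(20\alpha)^k\delta\le C\delta$ in $\|\cdot\|_r$. The result is $\nabla^*\tilde h\nabla$, where
$$\tilde h=\sum_{k\ge0}(-1)^k\,\mathbb E\big[h(\xi_{t_0})\,Q_rh(\xi_{t_1})\cdots Q_rh(\xi_{t_k})\big].$$
This matrix is continuous in $\varphi$, and it is symmetric by reversibility.

Fix $X$ and $w\in\mathcal W_{2r}\subset\mathcal W_r$. Let $Y$ be the bounded stationary process, obtained by iteration, that solves
$$Y=h(\xi)\,(X-Q_r\mathcal RY).$$
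Its mean is $\tilde hX$. Put $Z=Y-\tilde hX$. The hypothesis $[h]_r\le\alpha$ and the identity $P_r+Q_r=P_{2r}$ give, at every time,
$$\|w(\tilde hX+Z)\|\le\alpha\,\big\|w(X-P_{2r}\tilde hX)-w(Q_r\mathcal RZ+P_rZ)\big\| .$$
Square and take expectations. The cross terms vanish because $Z$ and $\mathcal RZ$ have mean zero. Also $\mathbb E\|w\mathcal RZ\|^2\le\mathbb E\|wZ\|^2$, by Jensen's inequality and stationarity. Therefore
$$\|w\tilde hX\|^2+\mathbb E\|wZ\|^2\le\alpha^2\|w(X-P_{2r}\tilde hX)\|^2+36\alpha^2\,\mathbb E\|wZ\|^2 .$$
Since $36\alpha^2\le1$, we conclude that $[\tilde h]_{2r}\le\alpha$. ∎

## 4. The Hessian at all scales

Put $\gamma_r=V_r''\mathbf 1$.

**Proposition 5.** For every $\lambda\in[0,1]^\Lambda$ and every scale $r\le n/2$:

(a) $V_r''=\nabla^*h_r\nabla+\operatorname{diag}\gamma_r$, with $h_r$ symmetric and continuous, and $[h_r]_r\le\varepsilon-2/r$;

(b) $\|\gamma_r\|_\infty\le r^{-K}$.

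*Proof.* **Initial scales.** Let $r_0\le r\le r_0^2$. The diagonal matrix $V_0''$ has norm at most $Ce^{-\beta/10}\le Cr^{-3K/2}$, and $\|G_r-G_0\|_{r/2}\le3r^2$. Lemma 1 therefore gives $\|M_t\|_r\le2$ and $\|V_r''\|_{r/2}\le Cr^{-3K/2}$. Summing over a row gives (b). By Lemma 3 and (8), part (a) holds with $h_r=\Pi(V_r'')$.

Now let $R$ be a scale with $r_0^2<R\le n/2$, and assume (a) and (b) at all smaller scales.

**Proof of (a).** Apply Lemma 4 with $r=R/2$, $\alpha=\varepsilon-2/r$ and $\delta=r^{2-K}$. Put $h_R=\tilde h+\Pi(S)$, and note that $S\mathbf 1=\gamma_R$. By Lemma 3 and (8),
$$[h_R]_R\le\varepsilon-2/r+Cr^{7-K}\le\varepsilon-2/R .$$

**Locality.** In Lemma 1, the gradient of $\varphi\mapsto\mu_\varphi(F)$ is $\mathbb E[M_0^TF'(\xi_0)]$. Let $r$ be $0$ or a scale below $R$. The kernel $\mu^{r,R}$ is a composition of at most $\log_2R$ of the kernels $\mu^{0,r_0}$ and $\mu^{\rho,2\rho}$ with $\rho<R$. Each of these has $\|M_0\|_R\le CR$. Hence, if $\|e^{b|\cdot-x|/R}F'\|\le C$, then
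$$|\partial_y\mu_\varphi^{r,R}(F)|\le\exp\big(C\log^2R-b|x-y|/R\big).\tag{9}$$

**Reduction of (b).** Let $r$ be the scale in $[R^{3/4},2R^{3/4})$. Define the oscillating part of $\partial_xV_r$ by
$$\omega_x(\varphi)=\partial_xV_r(\varphi)-\frac1\ell\int_0^\ell\partial_xV_r(\varphi+a\mathbf 1)\,da .$$
The function $a\mapsto\omega_x(\varphi+a\mathbf 1)$ is $\ell$-periodic with mean zero. Its derivative is an entry of $\gamma_r$, so $|\omega_x|\le r^{-K}$. Since $\|V_r''\|_r\le C$, we also have $\|e^{b|\cdot-x|/r}\omega_x'\|\le C$.

Periodicity gives $\sum_x\omega_x=\sum_x\partial_xV_r$. By (3), it follows that
$$\gamma_R(y)=\partial_y\sum_x\partial_xV_R=\sum_x\partial_y\,\mu_\varphi^{r,R}(\omega_x).$$
We shall prove that
$$|\mu_\varphi^{r,R}(\omega_x)|\le R^{-5K/4}.\tag{10}$$
Given (10), bound the terms with $|x-y|\le R^2$ by (5) and the remaining terms by (9). This gives $|\gamma_R(y)|\le CR^{4-9K/8}+Ce^{-cR}\le R^{-K}$, which is (b).

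**Proof of (10).** The measure $\mu_\varphi^{r,R}$ is the law of $\varphi+\sum_\rho\zeta_\rho$, where $\rho$ runs over the scales in $[r,R/2]$ and the fields $\zeta_\rho$ have joint density proportional to
$$\exp\Big(-\tfrac12\sum_\rho(\zeta_\rho,\Gamma_\rho^{-1}\zeta_\rho)-V_r\big(\varphi+\textstyle\sum_\rho\zeta_\rho\big)\Big).$$
Let $I$ be the set of scales in $[R^{7/8},R/2]$ and let $m=|I|$, so that $\frac1{10}\log_2R\le m\le\log_2R$. Fix a smooth $\chi:\mathbb R^2\to[0,1]$ that equals $1$ for $|y|_1\le1$ and $0$ for $|y|_1\ge\frac32$. For $\rho\in I$ put $\psi_\rho(y)=\chi((y-x)/\rho)$.

Because the dimension is two,
$$2\rho^2\le\|\psi_\rho\|^2\le C\rho^2,\qquad\|\nabla\psi_\rho\|\le C,\qquad\|A\psi_\rho\|\le C/\rho .$$
Since $\Gamma_\rho^{-1}=\frac43\rho^2(A+\rho^{-2})(A+\frac14\rho^{-2})$, these bounds imply
$$\tfrac23\le(\psi_\rho,\Gamma_\rho^{-1}\psi_\rho)\le C .$$
By (a) and (b) at scale $r$, we have $|(\psi_\rho,V_r''\psi_\rho)|\le C\varepsilon$. For $\rho\ne\rho'$, the supports of $\nabla\psi_\rho$ and $\nabla\psi_{\rho'}$ are at least $R^{7/8}/3$ apart, while $h_r$ decays exponentially at length $r$. Hence
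$$|(\psi_\rho,V_r''\psi_{\rho'})|\le\theta:=CR^2r^{-K}\qquad(\rho\ne\rho').$$

Condition on $\zeta_\rho$ for $\rho\notin I$, and on $\zeta_\rho$ modulo $\mathbb R\psi_\rho$ for $\rho\in I$. The total field is then $\xi^0+\sum_{\rho\in I}a_\rho\psi_\rho$, where $\xi^0$ is fixed and $a\in\mathbb R^I$ has a density proportional to $e^{-\Phi(a)}$. By the preceding bounds, $\Phi''\ge\frac12$, the diagonal entries of $\Phi''$ are at most $C$, and its other entries are at most $\theta$ in absolute value. Choose the origin and the additive constant so that $\Phi$ has minimum $\Phi(0)=0$. We bound the conditional expectation of $\omega_x$ in three steps.

*Make the $a_\rho$ independent.* Let $\Phi_0(a)=\sum_\rho\Phi(a_\rho e_\rho)$, where the $e_\rho$ are the coordinate vectors. Then $|\Phi-\Phi_0|\le\theta m\|a\|^2$. Each $\Phi_t=t\Phi+(1-t)\Phi_0$, for $t\in[0,1]$, has Hessian at least $\frac12$ and its minimum at $0$. Under the density proportional to $e^{-\Phi_t}$, integration by parts therefore gives
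$$\mathbb E\|a\|^2\le2\,\mathbb E\big(a,\Phi_t'(a)\big)=2m .$$
Differentiating in $t$ shows that replacing $\Phi$ by $\Phi_0$ changes the expectation of $\omega_x$ by at most $4\theta m^2r^{-K}$.

*Replace each $\psi_\rho$ by $\mathbf 1$.* These functions agree within distance $R^{7/8}$ of $x$. By the decay of $\omega_x'$ and the moment bound on $a$, the expectation changes by at most $C\exp(-cR^{1/8})$.

*Average over each $a_\rho$ in turn.* The density $\nu$ of $a_\rho$ is unimodal with mode $0$, and $\nu(a)\ge\nu(0)e^{-Ca^2}$. Thus $\int|\nu'|=2\nu(0)\le C$. An $\ell$-periodic function $f$ of mean zero has a primitive bounded by $\ell\|f\|_\infty$, so integration by parts gives
$$\Big|\int f(t+a)\,\nu(a)\,da\Big|\le C\ell\,\|f\|_\infty .$$
As a function of $t$, the integral is again periodic with mean zero. After $m$ such averages, the expectation of $\omega_x(\xi^0+\sum_\rho a_\rho\mathbf 1)$ is at most $(C\ell)^mr^{-K}$ in absolute value.

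Take $\beta$ so large that $C\ell\le2^{-10K}$. Then $(C\ell)^m\le R^{-K}$. Since $r\ge R^{3/4}$, the three contributions give
$$|\mu_\varphi^{r,R}(\omega_x)|\le Cm^2R^2r^{-2K}+Ce^{-cR^{1/8}}+R^{-K}r^{-K}\le R^{-5K/4}.$$
This proves (10) and completes the induction. ∎

The locality bound (9) now holds at every scale $R\le n/2$, for every $\lambda$.

## 5. Proof of the theorem

Let $\lambda\equiv1$ and $n\ge r_0^{100}$. Put $u=\sqrt\beta A^{-1}g$ and $B=n\|Au\|=\sqrt\beta\,n\|g\|$. We have $\hat A(p)\ge cn^{-2}$ for nonzero torus momenta $p$, and $n^{-2}\sum_{p\ne0}\hat A(p)^{-1}\le C\log n$. Parseval and Cauchy–Schwarz then give
$$\|\nabla u\|\le CB,\qquad\|\nabla u\|_\infty\le CB\,n^{-1}\sqrt{\log n}.\tag{11}$$

### Step 1. Discard $\gamma$

Let $r_1$ be the scale in $[n^{1/100},2n^{1/100})$. For scales $r>r_1$ define
$$\bar V_{r_1}(\varphi)=\frac1\ell\int_0^\ell V_{r_1}(\varphi+a\mathbf 1)\,da,\qquad\bar V_r=T_{G_r-G_{r_1}}\bar V_{r_1},$$
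and put $H_r=\bar V_r''$ for $r\ge r_1$. These potentials are tame, even, and invariant under lattice symmetries and under constant shifts of the field.

As in Section 4, Proposition 5(b) gives $|\sum_x\partial_xV_{r_1}|\le n^2r_1^{-K}\le n^{-98}$. The maps $T_\Gamma$ do not increase uniform distances, so
$$|\bar V_r-V_r|\le n^{-98}\qquad(r\ge r_1).\tag{12}$$
By periodicity, $\gamma_{r_1}$ averages to zero over constant shifts. Thus $H_{r_1}=\nabla^*\bar h_{r_1}\nabla$ with $\|\bar h_{r_1}\|_{r_1}\le2\varepsilon$, and (8) gives $[\bar h_{r_1}]_{r_1}\le8\varepsilon$. Iterating Lemma 4 with $\delta=0$, we obtain
$$H_r=\nabla^*\bar h_r\nabla,\qquad\|\bar h_r\|_r\le16\varepsilon\qquad\text{at all scales }r\ge r_1 .\tag{13}$$

### Step 2. The Hessian varies slowly

For a site matrix $S$, put
$$\|S\|_A=\sup\{|(f,Sf')|:\|\nabla f\|\le1,\ \|\nabla f'\|\le1\}.$$
Then $\|H_r\|_A\le16\varepsilon$. If $\Gamma=G_R-G_r$ with $R>r\ge1$, then $0\le A\Gamma\le1$, and so $\|S\Gamma S'\|_A\le\|S\|_A\|S'\|_A$.

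Let $\tau_r$ be the best constant in
$$\|H_r(\varphi+f)-H_r(\varphi)\|_A\le\tau_r\|\nabla f\|_\infty .$$
We claim that
$$\tau_r\le Cn^{9/100}\qquad(r_1\le r\le n).\tag{14}$$

At scale $r_1$, we have $|H_{r_1}(x,y)|\le Ce^{-b|x-y|/r_1}$. Apply (5) to these entries and use the symmetry of third derivatives. This gives
$$|\partial_zH_{r_1}(x,y)|\le Ce^{-b(|x-y|+|x-z|)/4r_1}.$$
By shift invariance, we may replace $f$ by $f-f(x)$ when estimating the $(x,y)$ entry. That entry therefore changes by at most $Cr_1^3e^{-b|x-y|/4r_1}\|\nabla f\|_\infty$. The row sums vanish, so Lemma 3 gives $\tau_{r_1}\le Cr_1^8$.

In the step from $r$ to $2r$, equation (6) yields
$$\nabla Mf=\nabla f-\mathcal R\big(Q_r\bar h_r(\xi)\,\nabla Mf\big).$$
By the last claim of Lemma 2, $\|\nabla M_tf\|_\infty\le(1+C\varepsilon)\|\nabla f\|_\infty$. Integrating in $\varphi$, we get the pathwise bound
$$\|\nabla(\xi_t^{\varphi+f}-\xi_t^\varphi)\|_\infty\le(1+C\varepsilon)\|\nabla f\|_\infty .$$
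Now compare the series (7) at $\varphi+f$ and at $\varphi$, changing one factor at a time:
$$\tau_{2r}\le\sum_{k\ge0}(k+1)(16\varepsilon)^k(1+C\varepsilon)\,\tau_r\le2^{1/100}\tau_r .$$
This proves (14).

### Step 3. The remaining integration is almost Gaussian

Let $r$ be any scale in $[n^{1/4},2n^{1/4}]$, and let $R>r$ be a scale. Apply Lemma 1 with $V=\bar V_r$ and $\Gamma=G_R-G_r$, which is allowed by (13). The matrix $Q=\nabla\Gamma\nabla^*$ satisfies $0\le Q\le1$. For every edge $e$,
$$\|Q\delta_e\|^2\le Q(e,e)\le n^{-2}\sum_{p\ne0}\frac{r^{-2}}{\hat A(p)}\le\kappa^2,\qquad\kappa:=Cr^{-1}\sqrt{\log n}.$$

By Gaussian integration by parts, $\mu_\varphi$ has mean $\varphi-\Gamma\bar V_R'(\varphi)$ and covariance $\Gamma-\Gamma H_R(\varphi)\Gamma\le2\Gamma$. Evenness gives $\bar V_R'(0)=0$. By (13), it follows that $\bar V_R'(\varphi)=\nabla^*X$ with $\|X\|\le\|\nabla\varphi\|$. So the mean of $\nabla\xi(e)$ is at most $\|\nabla\varphi\|_\infty+\kappa\|\nabla\varphi\|$ in absolute value.

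Every exponential tilt of $\mu_\varphi$ is another $\mu_{\varphi'}$, so the covariance bound holds under all tilts. Hence $\nabla\xi(e)$ is sub-Gaussian about its mean, with variance parameter $2\kappa^2$. A union bound over edges and (11) give, for $\varphi=tu$ with $0\le t\le1$,
$$\mu_\varphi\big(\|\nabla\xi\|_\infty\big)\le C(1+B)\,r^{-1}\log n .$$

Put $H^0=H_r(0)$, and replace each factor $H_r(\xi_{t_i})$ in (7) by $H^0$. By (14),
$$\big\|H_R(tu)-H^0(1+\Gamma H^0)^{-1}\big\|_A\le C\tau_r(1+B)\,r^{-1}\log n\le C(1+B)\,n^{-1/8}.$$
Taylor's formula and (11) now give, uniformly in $R$,
$$\bar V_R(u)-\bar V_R(0)=\tfrac12\big(u,H^0(1+\Gamma H^0)^{-1}u\big)+O\big((1+B)^3n^{-1/8}\big).\tag{15}$$

The matrix $H^0$ is a convolution. Its kernel $H^0(x)$ has the symmetries of the square, sums to zero, and is bounded by $Ce^{-b|x|/r}$. Put
$$s_{n,r}=-\frac1{2v_J^2}\sum_{|x|\le r^{3/2}}x_1^2\,H^0(x).$$
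Expand the cosine in $\hat H^0(p)=\sum_xH^0(x)(\cos(p\cdot x)-1)$. The terms with $|x|>r^{3/2}$ contribute $O(e^{-c\sqrt r})$, which is $O(|p|^4)$ for $p\ne0$. Since $|\hat H^0|\le16\varepsilon\hat A$, we obtain
$$\hat H^0(p)/\hat A(p)=s_{n,r}+O(r^6|p|^2)\qquad(p\ne0).$$
Taking $|p|=2\pi/n$ shows that $|s_{n,r}|\le16\varepsilon+Cn^{-1/2}$.

For $p\ne0$, as $R\to\infty$, we have $\hat A\hat\Gamma\to(1+r^2\hat A)^{-1}=1+O(r^2|p|^2)$. The symbol of $H^0(1+\Gamma H^0)^{-1}$ therefore tends to
$$\frac{s_{n,r}}{1+s_{n,r}}\,\hat A+O(r^6\hat A^2).$$
The error term contributes at most $Cr^6\|Au\|^2\le CB^2n^{-1/2}$ to (15). Combining (4), (12) and (15), we get
$$\log\langle e^{(g,\sigma)}\rangle=\frac{(u,Au)}{2(1+s_{n,r})}+O\big((1+B)^3n^{-1/8}\big).\tag{16}$$

### Step 4. The coefficient converges

A given scale $r$ can be used in Step 3 when $(r/2)^4\le n\le r^4$. Put $s_r=s_{r^4,r}$. We claim that, for all these $n$,
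$$|s_{n,r}-s_r|\le C/n .\tag{17}$$
By (12) and (5), $H^0(x)=\partial_0\partial_xV_r(0)+O(n^{-88})$. It therefore suffices to show that, for $|x|\le r^{3/2}$, the number $\partial_0\partial_xV_r(0)$ changes by $O(e^{-cr})$ as $n$ varies in this range.

First we localise. Let $\mathcal B=\{y:|y|\le r^2\}$. By (9),
$$|\partial_{\lambda_y}\partial_0V_r|=\big|\partial_0\,\mu_\varphi^{0,r}\big(U(\xi_y)\big)\big|\le\exp\big(C\log^2r-b|y|/r\big)\qquad\text{for all }\lambda .$$
Replacing $\lambda\equiv1$ by $\lambda=1_{\mathcal B}$ thus changes $\partial_0V_r$ by $O(e^{-cr})$. By (5), the same holds for $\partial_0\partial_xV_r$.

For $\lambda=1_{\mathcal B}$, the potential $V_r$ is a function of $\varphi|_{\mathcal B}$, and it depends on $n$ only through the restriction of $G_r$ to $\mathcal B\times\mathcal B$. The kernel $G_r$ is the periodisation of the corresponding nonnegative kernel on $\mathbb Z^2$. That kernel is at most $2r^2e^{-b|x|/r}$, by Lemma 2 on arbitrarily large tori. So the restrictions for two values of $n$ differ entrywise by $O(e^{-cr})$.

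Interpolate linearly between the two restricted covariances. The function $F=T_{\Gamma(t)}V_0$ is tame, and the heat equation for $e^{-F}$ reads
$$\partial_tF=\tfrac12\sum_{x,y\in\mathcal B}\dot\Gamma_{xy}\,(\partial_x\partial_yF-\partial_xF\,\partial_yF).$$
The two potentials are therefore uniformly $O(e^{-cr})$ apart. By (5), so are their second derivatives. This proves (17).

When $n=r^4$, both $r$ and $2r$ can be used in (16). Choose $g$ so that $u(x)=\cos(2\pi x_1/n)$. Then $(u,Au)\ge c$ and $B\le C$. The left side of (16) does not depend on the choice of scale, so (17) gives
$$|s_r-s_{2r}|\le Cr^{-1/2}.$$
Hence $s_r$ converges to a limit $s$, with $|s_r-s|\le Cr^{-1/2}$ and $|s|\le16\varepsilon$. Define
$$\beta_{\rm eff}=\frac\beta{1+s}.$$
Since $(u,Au)=\beta(g,A^{-1}g)$, equations (16) and (17) give (1). Since $\varepsilon\le6e^{-\beta/(30K)}$, we also have
$$|\beta_{\rm eff}-\beta|\le C\beta e^{-\beta/(30K)}\le C\exp(-10^{-6}\beta).$$

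It remains to deduce (2). We have $n\|f_n\|\le\|f\|_\infty$, so the right side of (1) tends to zero for $g=f_n$. With $\hat f_n(p)=\sum_xf_n(x)e^{-ip\cdot x}$,
$$(f_n,A^{-1}f_n)=\sum_{0\ne k\in\mathbb Z^2\cap(-n/2,n/2]^2}\frac{|\hat f_n(2\pi k/n)|^2}{n^2\hat A(2\pi k/n)}.$$
Each term converges to $|\hat f(k)|^2/(4\pi^2v_J^2|k|^2)$. By Parseval, the terms with $|k|>k_0$ sum to at most $C\|f\|_\infty^2k_0^{-2}$, uniformly in $n$. The sum therefore converges to $v_J^{-2}(f,(-\Delta_{\mathbb T^2})^{-1}f)$, which proves (2). ∎

## References

- [BB] R. Bauerschmidt, T. Bodineau, Log-Sobolev inequality for the continuum sine-Gordon model, *Comm. Pure Appl. Math.* 74 (2021).
- [BPR] R. Bauerschmidt, J. Park, P.-F. Rodriguez, The Discrete Gaussian model, I. Renormalisation group flow at high temperature, *Ann. Probab.* 52 (2024); arXiv:2202.02286.
- [BPR2] R. Bauerschmidt, J. Park, P.-F. Rodriguez, The Discrete Gaussian model, II. Infinite-volume scaling limit at high temperature, *Ann. Probab.* 52 (2024); arXiv:2202.02287.
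- [BL] H. J. Brascamp, E. H. Lieb, On extensions of the Brunn–Minkowski and Prékopa–Leindler theorems, *J. Funct. Anal.* 22 (1976).
- [CT] J. M. Combes, L. Thomas, Asymptotic behaviour of eigenfunctions for multiparticle Schrödinger operators, *Comm. Math. Phys.* 34 (1973).
- [CS] J. G. Conlon, T. Spencer, A strong central limit theorem for a class of random surfaces, *Comm. Math. Phys.* 325 (2014); arXiv:1105.2814.
- [DS] R. L. Dobrushin, S. B. Shlosman, Absence of breakdown of continuous symmetry in two-dimensional models of statistical physics, *Comm. Math. Phys.* 42 (1975).
- [FS] J. Fröhlich, T. Spencer, The Kosterlitz–Thouless transition in two-dimensional abelian spin systems and the Coulomb gas, *Comm. Math. Phys.* 81 (1981).
- [FuS] T. Funaki, H. Spohn, Motion by mean curvature from the Ginzburg–Landau ∇φ interface model, *Comm. Math. Phys.* 185 (1997).
- [HS] B. Helffer, J. Sjöstrand, On the correlation for Kac-like models in the convex case, *J. Stat. Phys.* 74 (1994).
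- [K] A. N. Kolmogorov, On inequalities between the upper bounds of the successive derivatives of an arbitrary function on an infinite interval, *Amer. Math. Soc. Transl.* 4 (1949).
- [NS] A. Naddaf, T. Spencer, On homogenization and scaling limit of some gradient perturbations of a massless free field, *Comm. Math. Phys.* 183 (1997).
- [O] OpenAI, BKT universality for height and planar spin fields, preprint, 24 September 2026, github.com/openai/math.
- [P] J. Park, Central limit theorem for multi-point functions of the 2D Discrete Gaussian model at high temperature, arXiv:2211.14367.
- [RS] O. Regev, N. Stephens-Davidowitz, An inequality for Gaussians on lattices, *SIAM J. Discrete Math.* 31 (2017).
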